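\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Id}{Id}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\oW}{\overline{W}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

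\begin{document}

\title[Ricci-flat Lorentzian manifolds with generic holonomy]{Closed Ricci-flat Lorentzian manifolds with generic holonomy in dimensions five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci-flat metric; closed Lorentzian manifold; holonomy}
\subjclass[2020]{Primary 53C50; Secondary 53C25, 53C29}

\begin{abstract}
We construct, in each dimension $n\geq5$, closed Ricci-flat Lorentzian manifolds whose holonomy group is $\SO_0(n-1,1)$. The metrics are explicit, real-analytic and geodesically complete, and they are not locally homogeneous. They live on the product of a torus with a surface of higher genus, so their fundamental groups are not amenable. The construction reduces the vacuum Einstein equations to the equality of two Chern forms on a Riemann surface.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The classical examples of closed Ricci-flat Riemannian manifolds owe their existence to a reduction of the holonomy group. This is true of flat manifolds, of the K\"ahler metrics of Yau~\cite{Yau1978}, and of the $G_2$- and $\mathrm{Spin}(7)$-metrics of Joyce~\cite{Joyce2000}. An old problem asks whether a closed Ricci-flat $n$-manifold can have the generic holonomy group $\SO(n)$; see~\cite{Besse1987}. Any such manifold has finite fundamental group. Indeed, the splitting theorem of Cheeger and Gromoll~\cite{CheegerGromoll1971} shows that a closed Ricci-flat manifold has virtually abelian fundamental group, and that its universal cover has a flat factor if this group is infinite.

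In Lorentzian signature there are no irreducible special holonomy groups. The only connected subgroup of $\SO_0(n-1,1)$ which acts irreducibly is the whole group~\cite{Berger1955,DiScalaOlmos2001}. The Lorentzian form of the problem therefore asks whether the vacuum Einstein equations have any closed, locally irreducible solution.

\begin{question}
\label{qu:main}
For which $n$ is there a closed Ricci-flat Lorentzian $n$-manifold with holonomy group $\SO_0(n-1,1)$?
\end{question}

Necessarily $n\geq4$, since Ricci-flat metrics in lower dimensions are flat. In this article we show that every $n\geq5$ occurs. We do not settle the case $n=4$. Before stating the results, we recall the two sources of closed Ricci-flat Lorentzian manifolds that we know from earlier work.

The first is reducible holonomy. It includes products of a timelike circle with a Ricci-flat Riemannian manifold, and metrics with a parallel null line. Closed manifolds of the latter kind were studied by Leistner and Schliebner~\cite{LeistnerSchliebner2016,Schliebner2015} and by Kath and Olbrich~\cite{KathOlbrich2019}.

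The second is left-invariant metrics on nilpotent Lie groups, which descend to closed nilmanifolds when the Lie algebra has a rational structure. Conti and Rossi~\cite{ContiRossi2019} produced many Ricci-flat metrics of indefinite signature in this way, by a method which needs no reduction of holonomy. Boucetta and Tibssirte~\cite{BoucettaTibssirte2020} showed that in dimension at most five, nonabelian Lorentzian examples have degenerate center and are double extensions of abelian Euclidean Lie algebras. They also found examples with nondegenerate center in higher dimensions. We do not claim that bare existence in Question~\ref{qu:main} is new in each individual dimension $n\geq6$, where such nilmanifolds may have generic holonomy. They are, however, locally homogeneous, and their fundamental groups are nilpotent.

Our main result treats all $n\geq5$ at once.

\begin{theorem}
\label{thm:main}
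Let $n\geq5$ and let $\Sigma$ be a closed orientable surface of genus $4n-15$. Then $\Sigma\times T^{n-2}$ carries uncountably many pairwise nonhomothetic Ricci-flat Lorentzian metrics with holonomy group $\SO_0(n-1,1)$. These metrics are real-analytic and geodesically complete, and none of them is locally homogeneous.
\end{theorem}

To our knowledge, these are the first examples for Question~\ref{qu:main} in dimension five. They also appear to be the first in any dimension which are not locally homogeneous, or whose fundamental group is not amenable.

The five-dimensional metrics are easy to write down. Let $p$ be a polynomial of degree twelve with simple roots and let $\Sigma$ be the closed Riemann surface $y^2=p(w)$. On $\Sigma\times\bR^3/\bZ^3$ the metric is
\begin{equation}
\label{eqn:five}
g=\frac{(1+|w|^2)^4}{|p(w)|}\,|dw|^2+|dx|^2-2(\nu\cdot dx)^2,
\qquad
\nu=\frac{(2\Real w,\,2\Imag w,\,|w|^2-1)}{1+|w|^2}.
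\end{equation}
Each torus is a flat three-dimensional spacetime with time direction $\nu$, and this direction covers the unit sphere twice as one moves over $\Sigma$.

In general we replace the sphere by an open subset of a quadric. Let $m=n-2\geq3$, let
\[ \eta:=x_1^2+x_2^2+x_3^2-x_4^2-\dotsb-x_m^2, \]
regarded as a complex bilinear form on $\bC^m$, and set
\[ \mD:=\bigl\{[Z]\in\bC\bP^{m-1} : \eta(Z,Z)=0,\ \eta(Z,\oZ)>0\bigr\}. \]
A point $[Z]\in\mD$ determines the $\eta$-positive plane $P\subset\bR^m$ spanned by $\Real Z$ and $\Imag Z$. Its $\eta$-orthogonal complement $Q$ has exactly one positive direction. Hence
\begin{equation}
\label{eqn:gamma}
\gamma_{[Z]}:=\eta|_P\oplus(-\eta|_Q)
\end{equation}
is a Lorentzian inner product on $\bR^m$. Let $\Sigma$ be a closed connected Riemann surface, $h$ a conformal metric on $\Sigma$, and $F\colon\Sigma\to\mD$ a nonconstant holomorphic map. These data give the Lorentzian metric
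\begin{equation}
\label{eqn:metric}
g_{F,h}:=h+\gamma_F(dx,dx)
\end{equation}
on $\Sigma\times T^m$, where $T^m:=\bR^m/\bZ^m$. Write $\deg F$ for the degree of $F^\ast\mathcal{O}(1)$.

The first step is to show that the only obstruction to Ricci-flatness is topological.

\begin{theorem}
\label{thm:ricci}
There is a conformal metric $h$ such that $g_{F,h}$ is Ricci-flat if and only if
\begin{equation}
\label{eqn:degree}
\genus\Sigma=\deg F+1.
\end{equation}
In this case $h$ is real-analytic and unique up to a constant factor.
\end{theorem}

The reason is that the Ricci tensor of $g_{F,h}$ is essentially the difference of the Chern forms of $T^{1,0}\Sigma$ and $F^\ast\mathcal{O}(-2)$; see Section~\ref{sec:ricci}.

The second step determines the holonomy. We call $F$ \emph{linearly full} if its image is not contained in a hyperplane of $\bC\bP^{m-1}$.

\begin{theorem}
\label{thm:holonomy}
If $F$ is linearly full and $g_{F,h}$ is Ricci-flat, then the holonomy group of $g_{F,h}$ is $\SO_0(n-1,1)$.
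\end{theorem}

We prove this by using the Killing fields of the torus to show that the holonomy algebra is an ideal of $\so(n-1,1)$; see Section~\ref{sec:holonomy}.

The third step concerns the global geometry. By \emph{locally homogeneous} we mean that the germs of Killing fields span every tangent space.

\begin{theorem}
\label{thm:global}
Suppose that $g_{F,h}$ is Ricci-flat.
\begin{enumerate}
\item The metric $g_{F,h}$ is geodesically complete.
\item If $dF$ vanishes at some point, then $g_{F,h}$ is not locally homogeneous.
\item The homothety class of $g_{F,h}$ determines $\Sigma$ up to a holomorphic or antiholomorphic diffeomorphism.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows by applying these three results to double covers of an explicit rational curve in $\mD$. Covers of higher degree show that, in contrast with the Riemannian case, the first Betti number is not bounded in terms of the dimension.

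\begin{corollary}
\label{cor:odd}
If $\Sigma$ is a closed orientable surface of odd genus at least five, then $\Sigma\times T^3$ carries a complete Ricci-flat Lorentzian metric with holonomy group $\SO_0(4,1)$.
\end{corollary}

The local ingredients of the construction are classical. The reduction of the Einstein equations along commuting Killing fields to a harmonic map equation is standard in Kaluza--Klein theory; see for example Maison~\cite{Maison1979}. Holomorphic maps were used to solve the resulting coupled equations on a surface by Cl\'ement~\cite{Clement1976} and Comtet and Gibbons~\cite{ComtetGibbons1988} for gravitating sigma models, and by Greene, Shapere, Vafa and Yau~\cite{GSVY1990} for elliptic fibrations. Lorentzian metrics with topologically winding light cones go back to Finkelstein and Misner~\cite{FinkelsteinMisner1959}. Our observation is that winding of the light cones contributes \emph{negative} curvature to the base, in an amount fixed by a Chern number. The base can therefore close up, with higher genus and without singular fibers.

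The remaining sections are arranged as follows. Section~\ref{sec:bg} contains the facts we need about holonomy and torus-invariant metrics. Sections~\ref{sec:ricci}, \ref{sec:holonomy} and~\ref{sec:global} contain the proofs of Theorems~\ref{thm:ricci}, \ref{thm:holonomy} and~\ref{thm:global}, respectively. Section~\ref{sec:examples} gives the examples which prove Theorem~\ref{thm:main} and Corollary~\ref{cor:odd}. Section~\ref{sec:conclusion} explains why the method does not reach dimension four.

\section{Background}
\label{sec:bg}

All manifolds are connected, and a Lorentzian metric has one negative direction. Our curvature conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(X,Y)=\tr R(\cdot,X)Y$. A subscript $\bC$ denotes complexification, and tensors are extended complex multilinearly.

\subsection{Holonomy and Killing fields}

Let $(M,g)$ be a closed pseudo-Riemannian manifold. We identify $\Lambda^2TM$ with $\so(TM)$ by
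\[ (a\wedge b)v:=g(v,b)a-g(v,a)b, \]
so that $[S,a\wedge b]=Sa\wedge b+a\wedge Sb$ for $S\in\so(TM)$. If $c$ is orthogonal to $a$ and $b$, then
\begin{equation}
\label{eqn:bracket}
[a\wedge c,b\wedge c]=-g(c,c)\,a\wedge b.
\end{equation}

Let $\hol_p\subset\so(T_pM)$ be the Lie algebra of the holonomy group at $p$. It contains the curvature endomorphisms at $p$~\cite[Chapter~II]{KobayashiNomizu1963}. Let $\mN_p$ be the normalizer of $\hol_p$ in $\so(T_pM)$. The next lemma goes back to Kostant~\cite{Kostant1955}.

\begin{lemma}
\label{lem:kostant}
The Lie algebras $\mN_p$ form a parallel subbundle $\mN\subset\so(TM)$. If $\xi$ is a Killing field, then $\nabla\xi$ is a section of $\mN$.
\end{lemma}

\begin{proof}
Parallel transport along a path identifies the holonomy algebras at its endpoints, and hence their normalizers. Let $f_t$ be the flow of $\xi$ and let $\tau_t$ be parallel transport along its orbit from $p$ to $f_t(p)$. Both $\tau_t$ and $df_t$ carry $\hol_p$ to $\hol_{f_t(p)}$. Thus $\tau_t^{-1}\circ df_t$ normalizes $\hol_p$, and its derivative at $t=0$ is $(\nabla\xi)_p$.
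\end{proof}

\subsection{Metrics invariant under a torus}

Let $(\Sigma,h)$ be a Riemannian surface with Gauss curvature $K$. Let $\gamma$ be a smooth map from $\Sigma$ to the invertible symmetric $m\times m$ matrices, and consider the metric $g=h+\gamma(dx,dx)$ on $M=\Sigma\times T^m$. The matrix-valued one-form
\[ A:=\tfrac12\gamma^{-1}d\gamma \]
takes $\gamma$-self-adjoint values. Below, $X,Y$ are vector fields on $\Sigma$, $(e_1,e_2)$ is a local orthonormal frame of $\Sigma$, and $U,U',V\in\bR^m$ are regarded as constant vector fields on $T^m$. The Koszul formula gives
\begin{equation}
\label{eqn:connection}
\nabla_XY=\nabla^h_XY,\qquad
\nabla_XU=\nabla_UX=A_XU,\qquad
\nabla_UV=-\sum_i\gamma(A_iU,V)e_i,
\end{equation}
where $A_i:=A_{e_i}$. We differentiate $A$ entry by entry and set $\dvg A:=\sum_i(\nabla^h_{e_i}A)_{e_i}$.

\begin{lemma}
\label{lem:ricci}
The Ricci tensor of $g$ satisfies $\Ric(X,U)=0$ and
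\begin{align}
\label{eqn:ric-base}
\Ric(X,Y)&=Kh(X,Y)-\tr(\nabla^h_XA)_Y-\tr(A_XA_Y),\\
\label{eqn:ric-fiber}
\Ric(U,V)&=-\gamma\Bigl(\bigl(\dvg A+\textstyle\sum_i(\tr A_i)A_i\bigr)U,V\Bigr).
\end{align}
\end{lemma}

\begin{proof}
The mixed components vanish because $x\mapsto -x$ and the translations of $T^m$ are isometries. By~\eqref{eqn:connection}, the surfaces $\Sigma\times\{x\}$ are totally geodesic and
\begin{align*}
R(X,U)Y&=\bigl((\nabla^h_XA)_Y+A_XA_Y\bigr)U,\\
R(U',U)V&=\sum_i\bigl(\gamma(A_iU',V)A_iU-\gamma(A_iU,V)A_iU'\bigr).
\end{align*}
Tracing the first identity over $U$ gives~\eqref{eqn:ric-base}. It also gives
\[ \sum_ig(R(e_i,U)V,e_i)=-\gamma\Bigl(\bigl(\dvg A+\textstyle\sum_iA_i^2\bigr)U,V\Bigr). \]
The trace of the second identity over $U'$ is $\sum_i\gamma\bigl((A_i^2-(\tr A_i)A_i)U,V\bigr)$. The sum of the last two expressions is~\eqref{eqn:ric-fiber}.
\end{proof}

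\section{The Ricci tensor as a difference of Chern forms}
\label{sec:ricci}

We now take $\gamma=\gamma_F$ and prove Theorem~\ref{thm:ricci}. Let $z$ be a local holomorphic coordinate on $\Sigma$, write $h=e^{\varphi}|dz|^2$, and let $Z$ be a local holomorphic lift of $F$ to $\bC^m\setminus\{0\}$. Define
\[ N:=\eta(Z,\oZ),\qquad \kappa:=\dz\dzb\log N,\qquad W:=\dz Z-(\dz\log N)Z. \]
Differentiating $\eta(Z,Z)=0$ and $\eta(Z,\oZ)=N$ shows that $W$ is $\eta$-orthogonal to $Z$ and $\oZ$, so $W\in Q_\bC$. The definitions also give
\begin{equation}
\label{eqn:W}
\eta(W,\oW)=N\kappa,\qquad \dzb W=-\kappa Z,\qquad \dz(Z/N)=W/N.
\end{equation}
Note that $W$ vanishes exactly where $dF$ does. We abbreviate $A_z:=A_{\dz}$ and $A_{\bar z}:=A_{\dzb}$. These matrices are complex conjugates of each other.

\begin{lemma}
\label{lem:A}
For all $v\in\bC^m$,
\begin{equation}
\label{eqn:A}
A_zv=\frac{\eta(v,W)\oZ-\eta(v,\oZ)W}{N},\qquad
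A_{\bar z}v=\frac{\eta(v,\oW)Z-\eta(v,Z)\oW}{N}.
\end{equation}
Moreover,
\[ \tr A=0,\qquad \tr A_z^2=0,\qquad \tr(A_{\bar z}A_z)=-2\kappa,\qquad \dvg A=0. \]
\end{lemma}

\begin{proof}
The $\eta$-orthogonal projection onto $P$ is
\[ \Pi v=\eta(v,\oZ)\,Z/N+\eta(v,Z/N)\,\oZ. \]
Set $J:=2\Pi-\Id$. Then $J^2=\Id$ and $\gamma=\eta J$ as matrices, so $A=\frac12J\,dJ=J\,d\Pi$. By~\eqref{eqn:W},
\[ (\dz\Pi)v=\frac{\eta(v,\oZ)W+\eta(v,W)\oZ}{N}. \]
Since $JW=-W$ and $J\oZ=\oZ$, this proves~\eqref{eqn:A}.

Consider the splitting $\bC^m=\bC Z\oplus Q_\bC\oplus\bC\oZ$. The matrix $A_z$ maps the first summand into the second, the second into the third, and the third to zero. It is therefore nilpotent, and $\tr A_z=\tr A_z^2=0$. For $s\in Q_\bC$ we have
\[ A_{\bar z}A_zZ=-\kappa Z,\qquad A_{\bar z}A_zs=-\frac{\eta(s,W)}{N}\oW,\qquad A_{\bar z}A_z\oZ=0. \]
By~\eqref{eqn:W}, each of the first two summands contributes $-\kappa$ to the trace of $A_{\bar z}A_z$.

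Finally, \eqref{eqn:W} and its conjugate give
\[ N(\dzb A_z)v=\eta(v,W)\oW-\eta(v,\oW)W+\kappa\bigl(\eta(v,\oZ)Z-\eta(v,Z)\oZ\bigr). \]
Thus the matrix $\dzb A_z$ is purely imaginary, and
\[ \dvg A=2e^{-\varphi}(\dzb A_z+\dz A_{\bar z})=0. \qedhere \]
\end{proof}

Only one scalar equation remains.

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
We have $K=-2e^{-\varphi}\dz\dzb\varphi$, $h(\dz,\dzb)=\frac12e^\varphi$ and $h(\dz,\dz)=0$. By Lemmas~\ref{lem:ricci} and~\ref{lem:A}, the only component of the Ricci tensor which can be nonzero is
\begin{equation}
\label{eqn:scalar}
\Ric(\dz,\dzb)=-\dz\dzb(\varphi-2\log N).
\end{equation}
The rule $|Z|^2:=N$ defines a Hermitian metric on $L:=F^\ast\mathcal{O}(-1)$. Together with $h$, it induces a Hermitian metric on $T^{1,0}\Sigma\otimes L^{-2}$ whose first Chern form is
\[ -\frac{i}{2\pi}\partial\overline{\partial}(\varphi-2\log N). \]
By~\eqref{eqn:scalar}, $g_{F,h}$ is Ricci-flat exactly when this form vanishes. Its integral is
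\[ \deg(T^{1,0}\Sigma\otimes L^{-2})=2-2\genus\Sigma+2\deg F, \]
so~\eqref{eqn:degree} is necessary.

Conversely, assume~\eqref{eqn:degree} and start from any conformal metric $h_0$. The corresponding Chern form has integral zero. It therefore equals $\frac{i}{2\pi}\partial\overline{\partial}u$ for a real function $u$, which is unique up to an additive constant. The solutions are exactly the metrics $h=e^uh_0$. For these, $\varphi-2\log N$ is harmonic, so $h$ is real-analytic.
\end{proof}

For later use, we record that a Ricci-flat $g_{F,h}$ satisfies
\begin{equation}
\label{eqn:K}
K=-\frac{4e^{-\varphi}}{N}\,\eta(W,\oW),\qquad \int_\Sigma K\,d\mathrm{vol}_h=-4\pi\deg F<0.
\end{equation}
In particular, $\Sigma$ has genus at least two.

\section{The holonomy of $g_{F,h}$}
\label{sec:holonomy}

The goal of this section is Theorem~\ref{thm:holonomy}. Along $\Sigma\times\{0\}$ there is a $g$-orthogonal splitting
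\[ TM=H\oplus Q\oplus P,\qquad H:=T\Sigma, \]
into nondegenerate subbundles. We first compute the normalizer of the holonomy algebra.

\begin{proposition}
\label{prop:normalizer}
If $F$ is linearly full, then $\mN=\so(TM)$.
\end{proposition}

\begin{proof}
Each $U\in\bR^m$ is a Killing field, and~\eqref{eqn:connection} says that $\nabla U=\sum_i(A_iU)\wedge e_i$. By Lemma~\ref{lem:kostant} and complex linearity,
\begin{equation}
\label{eqn:killing}
(A_zU)\wedge\dzb+(A_{\bar z}U)\wedge\dz\in\mN_\bC
\end{equation}
at every point and for every $U\in\bC^m$.

We claim first that $Q\wedge H\subset\mN$. Since~\eqref{eqn:killing} is a pointwise statement, we may take $U=Z$. We have $A_zZ=-W$ and $A_{\bar z}Z=0$, so $W\wedge\dzb$ is a local section of $\mN_\bC$. The bundle $\mN$ is parallel and $\nabla_{\dz}\dzb=0$. Hence
\begin{equation}
\label{eqn:Wj}
W_j\wedge\dzb\in\mN_\bC,\qquad W_j:=(\nabla_{\dz})^jW,\quad j\geq0.
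\end{equation}
If $s$ is a section of $Q_\bC$, then~\eqref{eqn:connection} and~\eqref{eqn:A} give
\begin{equation}
\label{eqn:nabla-s}
\nabla_{\dz}s=\dz s+\frac{\eta(s,W)}{N}\oZ.
\end{equation}
This is again a section of $Q_\bC$, because $\eta(\dz s,\oZ)=0$ and $\eta(\dz s,Z)=-\eta(s,W)$. Thus every $W_j$ lies in $Q_\bC$. By~\eqref{eqn:nabla-s}, the definition of $W$ and the identity $\dz\oZ=0$, the module over the smooth functions generated by $Z,\oZ,W_0,W_1,\dotsc$ is closed under $\dz$. It therefore contains all derivatives of $Z$. Since $F$ is holomorphic and linearly full, these derivatives span $\bC^m$ at each point. It follows that the $W_j$ span $Q_\bC$ at each point. The claim now follows from~\eqref{eqn:Wj} and its conjugate.

Set $E:=H\oplus Q$. Both $H$ and $Q$ contain nonnull vectors, so the claim and~\eqref{eqn:bracket} show that $\mN$ contains $\Lambda^2Q$ and $\Lambda^2H$. Hence $\Lambda^2E\subset\mN$.

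Now work at a point where $W\neq0$. Since $\eta$ is nondegenerate on $Q$, there is an $s\in Q_\bC$ for which $\eta(s,W)$ and $\eta(s,\oW)$ are both nonzero. Taking $U=s$ in~\eqref{eqn:killing} gives
\[ \eta(s,W)\,\oZ\wedge\dzb+\eta(s,\oW)\,Z\wedge\dz\in\mN_\bC. \]
The rotation $e_1\wedge e_2\in\mN$ annihilates $P$ and has different eigenvalues on $\dz$ and $\dzb$. Bracketing with it separates the two terms, so $\oZ\wedge\dzb$ and $Z\wedge\dz$ both lie in $\mN_\bC$. Since $\dim E=m\geq3$, the algebra $\Lambda^2E_\bC$ acts irreducibly on $E_\bC$, while it acts trivially on $P_\bC$. Therefore $\mN_\bC$ contains $\oZ\wedge E_\bC$ and $Z\wedge E_\bC$, that is, $P\wedge E\subset\mN$. One more application of~\eqref{eqn:bracket} gives $\Lambda^2P\subset\mN$.

Thus $\mN=\so(TM)$ at one point, and hence everywhere because $\mN$ is parallel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holonomy}]
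By Proposition~\ref{prop:normalizer}, the holonomy algebra is an ideal of $\so(n-1,1)$, which is simple for $n\geq5$. The surface $\Sigma\times\{0\}$ is totally geodesic, and it is not flat by~\eqref{eqn:K}. Hence the ideal is nonzero, and the identity component of the holonomy group is $\SO_0(n-1,1)$.

Since $\Sigma\times T^m$ is orientable, it remains to check time-orientability. Let $a,b\in\bR^3$ consist of the first three components of $\Real Z$ and $\Imag Z$. The plane $P$ is $\eta$-positive, so it projects injectively to $\bR^3$, and $a\times b\neq0$. Replacing $Z$ by $\lambda Z$ multiplies $a\times b$ by $|\lambda|^2$. Thus
\[ \nu:=\left(\frac{a\times b}{|a\times b|},0,\dotsc,0\right)\in\bR^m \]
is globally defined. It lies in $Q$, and so $g(\nu,\nu)=-\eta(\nu,\nu)=-1$.
\end{proof}

\section{The global geometry of $g_{F,h}$}
\label{sec:global}

Here we use the torus action and the reflection $\sigma(z,x):=(z,-x)$ to prove Theorem~\ref{thm:global}.

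\begin{proof}[Proof of Theorem~\ref{thm:global}]
(1) Let $(z(t),x(t))$ be a geodesic. The momentum $\mu:=\gamma\dot x$ is constant, and so is
\[ h(\dot z,\dot z)+\gamma^{-1}(\mu,\mu). \]
Since $\Sigma$ is compact, $\gamma^{-1}$ is bounded. Hence $h(\dot z,\dot z)$ and $\dot x=\gamma^{-1}\mu$ are bounded. The velocity stays in a compact subset of $TM$, so the geodesic exists for all time.

(2) Suppose that $g_{F,h}$ is locally homogeneous. Let $v$ be tangent to $\Sigma\times\{0\}$ and let $\xi$ be a germ of a Killing field with value $v$. Then $\frac12(\xi+\sigma_\ast\xi)$ is a $\sigma$-invariant Killing germ with the same value. It is tangent to $\Sigma\times\{0\}$ and restricts to a Killing germ of $h$. Therefore $dK(v)=0$, and $K$ is constant. But~\eqref{eqn:K} shows that $K$ has negative integral and vanishes wherever $dF$ does. This is a contradiction.

(3) Let $G$ be the identity component of the isometry group, which is a Lie group~\cite[Chapter~VI]{KobayashiNomizu1963}. A Killing field which commutes with $T^m$ has the form $X+u$, where $X$ is a vector field on $\Sigma$ and $u\colon\Sigma\to\bR^m$. The Killing equation on $H\times H$ says that $X$ is Killing for $h$. Since $\genus\Sigma\geq2$, we get $X=0$. The mixed components of the Killing equation then give $du=0$. Thus $T^m$ is a maximal compact torus of $G$.

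Every compact subgroup of a connected Lie group lies in a maximal compact subgroup, and the maximal compact subgroups are connected and mutually conjugate~\cite{Iwasawa1949}. Hence all maximal compact tori of $G$ are conjugate. Given a homothety between two Ricci-flat metrics of the form~\eqref{eqn:metric}, we may therefore compose it with an isometry so that it carries torus orbits to torus orbits. It then preserves their orthogonal complements and descends to a homothety of the base surfaces. Such a map is holomorphic or antiholomorphic.
\end{proof}

\section{Examples via branched covers of $\bC\bP^1$}
\label{sec:examples}

It remains to find linearly full curves in $\mD$ which satisfy~\eqref{eqn:degree}. We begin with a rational curve. Set $k:=m-2=n-4$, fix $\varepsilon>0$ with $2(k-1)\varepsilon^2<1$, and define
\begin{align*}
q(w)&:=w^{2k}-\varepsilon^2\sum_{j=1}^{k-1}w^{2j},\\
Z_0(w)&:=\bigl(1-q,\ i(1+q),\ 2w^k,\ 2\varepsilon w,\ 2\varepsilon w^2,\dotsc,2\varepsilon w^{k-1}\bigr)\in\bC^m.
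\end{align*}
When $k=1$, the sum is empty and $Z_0$ has only its first three components.

\begin{lemma}
\label{lem:rational}
The map $w\mapsto[Z_0(w)]$ extends to a linearly full holomorphic map $F_0\colon\bC\bP^1\to\mD$ of degree $2k$.
\end{lemma}

\begin{proof}
We have
\[ \eta(Z_0,Z_0)=-4q+4w^{2k}-4\varepsilon^2\sum_{j=1}^{k-1}w^{2j}=0 \]
and
\begin{equation}
\label{eqn:N0}
N_0:=\eta(Z_0,\oZ_0)=2+2|q|^2+4|w|^{2k}-4\varepsilon^2\sum_{j=1}^{k-1}|w|^{2j}.
\end{equation}
Since $|w|^{2j}\leq1+|w|^{2k}$ for $j<k$, the choice of $\varepsilon$ implies that $N_0>0$. As $w\to\infty$, the vector $w^{-2k}Z_0$ tends to $(-1,i,0,\dotsc,0)$, which represents a point of $\mD$. Hence $F_0$ takes values in $\mD$ and has degree $2k$. The components of $Z_0$ span the same space as $1,w,\dotsc,w^k,q$. These $m$ polynomials have distinct degrees, so $F_0$ is linearly full.
\end{proof}

If $w\colon\Sigma\to\bC\bP^1$ has degree $d\geq1$, then $F=F_0\circ w$ is linearly full of degree $2kd$. Condition~\eqref{eqn:degree} becomes
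\begin{equation}
\label{eqn:cover}
\genus\Sigma=2kd+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be a polynomial of degree $8k+4$ with simple roots and let $\Sigma$ be the hyperelliptic curve $y^2=p(w)$. It has genus $4k+1=4n-15$, so~\eqref{eqn:cover} holds with $d=2$. Theorems~\ref{thm:ricci} and~\ref{thm:holonomy} provide a real-analytic Ricci-flat metric on $\Sigma\times T^{n-2}$ with holonomy group $\SO_0(n-1,1)$. The differential of $F$ vanishes at the ramification points of $w$. By Theorem~\ref{thm:global}, the metric is complete and not locally homogeneous. Varying $p$ gives uncountably many isomorphism classes of Riemann surfaces, and hence, by Theorem~\ref{thm:global}(3), uncountably many homothety classes of metrics.
\end{proof}

In these examples the base metric is, up to a constant factor,
\[ h=N_0^2\left|\frac{dw}{y}\right|^2=\frac{N_0^2}{|p(w)|}\,|dw|^2. \]
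Indeed, $dw/y$ is holomorphic and nowhere zero over $\bC$. It vanishes to order $4k$ at the two points over $\infty$, where $N_0^2$ grows like $|w|^{8k}$. Thus $h$ is a smooth metric for which $\varphi-2\log N$ is harmonic. When $k=1$ we have $N_0=2(1+|w|^2)^2$, and $Q$ is spanned by the unit vector $\nu$ of~\eqref{eqn:five}. This gives the formula stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Write the genus as $2d+1$ with $d\geq2$. Choose a list of $3d$ transpositions which generate the symmetric group $S_d$, and repeat each entry twice in succession. The product of the resulting $6d$ transpositions is the identity. By the Riemann existence theorem, they are the monodromies of a connected $d$-sheeted cover $\Sigma\to\bC\bP^1$ with $6d$ simple branch points. The Riemann--Hurwitz formula gives $\genus\Sigma=2d+1$, which is~\eqref{eqn:cover} with $k=1$. Now apply Theorems~\ref{thm:ricci}, \ref{thm:holonomy} and~\ref{thm:global}.
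\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Theorem~\ref{thm:main} leaves only the case $n=4$ of Question~\ref{qu:main}. The construction needs the time direction of the fiber to move in a two-sphere, and a two-dimensional fiber has no room for this. In fact, the whole class of metrics considered in Section~\ref{sec:bg} gives nothing new in dimension four when the fibers are Lorentzian.

\begin{proposition}
Let $(\Sigma,h)$ be a closed Riemannian surface and let $\gamma$ be a smooth map from $\Sigma$ to the Lorentzian inner products on $\bR^2$. If the metric $h+\gamma(dx,dx)$ on $\Sigma\times T^2$ is Ricci-flat, then it is flat.
\end{proposition}

\begin{proof}
Set $\rho:=|\det\gamma|^{1/2}$, so that $\tr A=d\log\rho$. The trace of~\eqref{eqn:ric-fiber} gives $\Delta_h\rho=0$. Hence $\rho$ is constant and $\tr A=0$. Lemma~\ref{lem:ricci} now reads
\[ \dvg A=0,\qquad \tr(A_XA_Y)=Kh(X,Y). \]
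In a null basis for $\gamma$, the trace-free self-adjoint endomorphisms are the matrices $\left(\begin{smallmatrix}0&a\\ b&0\end{smallmatrix}\right)$. The trace form on this plane is $2ab$, which is indefinite, so its pullback by $X\mapsto A_X$ cannot be definite. Therefore $K=0$ and $\tr A_X^2=0$, whence $A_X^2=0$ for all $X$. It follows that
\[ \Delta_h\gamma=2\gamma\Bigl(\dvg A+2\sum_iA_i^2\Bigr)=0 \]
entry by entry. Thus $\gamma$ is constant and the metric is flat.
\end{proof}

A four-dimensional example would therefore have to come from a different construction. We also do not know whether a closed Ricci-flat Lorentzian manifold can be simply connected. All of the manifolds constructed here are aspherical.

\end{document}
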